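# On Alternating Regret under Bandit Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

*Alternating regret* evaluates a learner against each utility vector twice, once before and once after it updates its action. With full information, it is known to be much smaller than ordinary regret. We show that the same holds under bandit feedback. Against an oblivious adversary, the minimax alternating regret is $\Theta(K\log(T/K))$ for $K$ arms and $\Theta(d^2\log T)$ for $d$-dimensional linear bandits, once the horizon $T$ is large enough. The corresponding ordinary rates grow as $\sqrt T$. Our analysis has a utility-improvement term, as does the template that Nguyen, Anagnostides, Zhang, and Sandholm introduced for alternating regret matching. We use this term to pay for the entire variance of a bandit estimator.

The same mechanism applies without alternation. On every compact action set, it gives regret $O(d\sqrt{Q\log T}+d^2\log T)$ from one observation per round, where $Q$ is the unknown *second-order path length* of the utilities. The leading term is optimal up to a factor of $\sqrt{\log T}$.

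## 1 Introduction

*Alternating regret* was introduced to explain why game solvers improve when the players update in turn (Wibisono et al., 2022; Cevher et al., 2023). Under alternation, every utility vector is faced by two consecutive actions, and the second is chosen with some knowledge of that vector. Cevher et al. (2023) showed that this structure alone breaks the $\sqrt T$ barrier of online linear optimization. Hait et al. (2025) extended the result to convex losses. Tao and Zheng (2026) and Zhang (2026a) then found the minimax rates, including $\Theta(\log K)$ for $K$ experts. All of these learners observe the entire utility vector.

*Bandit feedback* reveals only the utility of the action played. The minimax ordinary regret is then $\Theta(\sqrt{KT})$ for $K$ arms (Auer et al., 2002; Audibert and Bubeck, 2009). It is far from clear that alternation should help. The learner must update after seeing a single number, with nothing to compare it to. It must also estimate the utilities it does not see, and the variance of such estimates is the source of the $\sqrt T$ rate. To our knowledge, no $o(\sqrt T)$ bound on alternating regret was known under bandit feedback, even for two arms.

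*Path-length bounds* pose a related difficulty. With full information, optimistic learners have regret proportional to the square root of the total *squared* change in the utilities (Chiang et al., 2012). This is the quantity in the RVU property of Syrgkanis et al. (2015). Chiang et al. (2013) obtained such bounds from two observations per round. With one observation, Wei and Luo (2018) and Bubeck et al. (2019) obtained bounds in terms of the total *unsquared* change, which is much larger for slowly drifting utilities. The second-order question was left open.

We address both problems with an improvement term like the one in the analysis of regret matching by Nguyen et al. (2026). They write alternating regret as twice the ordinary regret minus a *cumulative utility improvement*, which does not depend on the comparator. They then control the effect of a prediction with a *corrected squared norm*, which absorbs a difference of consecutive squared terms and is therefore monotone. We show that a bandit learner can earn an improvement that is monotone after a similar correction. We also design an estimator whose variance is proportional to this improvement.

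### 1.1 Our Contributions

- **Logarithmic alternating regret.** We give an algorithm with alternating regret $O(K\log(e+T/K))$ for $K$ arms and $O(d^2\log(e+T/d^2))$ on every compact action set in $\mathbb R^d$. It does not need to know $T$ (Theorem 4.4). As a consequence, presenting each utility vector twice in a row makes the ordinary bandit regret logarithmic (Corollary 4.5).

- **Matching lower bounds.** We prove lower bounds of $\Omega(K\log(T/K))$ and $\Omega(d^2\log T)$. Both minimax rates are thus determined up to absolute constants (Section 5).

- **Second-order path length for linear bandits.** Under the standard protocol, we obtain regret $O(d\sqrt{Q\log T}+d^2\log T)$ on every compact action set, without knowing $Q$ (Theorem 6.1).

The upper bounds concern oblivious adversaries. They do not give convergence rates for self-play, in which the opponent reacts to the realized action (Remark 5.3).

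### 1.2 Other Related Research

**Path-length bounds for bandits.** The closest technique is that of Bubeck et al. (2019). They bias the next draw toward the most recent arm, by an amount that depends on its observed loss, and they use the latest observation as a baseline. Our replay step and the estimator of Section 6 are versions of these ideas. We also recall two announcements of second-order bounds in special cases: for $K$ arms (Zhang, 2026b) and for hyper-rectangles (Yu et al., 2026). Our claim of novelty for Theorem 6.1 therefore concerns general action sets.

**Barriers and estimators.** We build on the barrier method of Abernethy et al. (2008) and the entropic barrier of Bubeck and Eldan (2015). Ito et al. (2020) used truncation of log-concave distributions to obtain the optimal dependence on dimension in linear bandits. Difference estimators are standard under two-point feedback (Agarwal et al., 2010). There, the worst-case regret remains of order $\sqrt T$.

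**Hints.** Bhaskara et al. (2023) obtain constant or logarithmic regret when the learner may compare several actions before committing to one. Our learner pays for everything it observes, and each action that it chooses must also face the next, unseen utility vector.

## 2 Preliminaries on Bandit Learning

Let $\mathcal A\subset\mathbb R^d$ be a compact set with at least two points. Let $\mathcal X$ be its convex hull and $E$ the span of $\mathcal X-\mathcal X$. The $K$-armed problem is the case $\mathcal A=\{e_1,\dots,e_K\}$. The adversary fixes utility vectors $u_1,\dots,u_T$ in advance, with $|\langle u_t,a\rangle|\le1$ for all $a\in\mathcal A$. We set $u_t=0$ outside this range. Logarithms are natural unless a base is shown.

**Standard protocol.** In round $t$, the learner picks $a_t\in\mathcal A$, then earns and observes $\langle u_t,a_t\rangle$. Its regret is
$$\operatorname{Reg}(T)=\max_{z\in\mathcal X}\mathbb E\sum_{t=1}^T\langle u_t,z-a_t\rangle .$$

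**Alternating protocol.** The learner starts with an action $a_1$. In round $t$, it earns and observes $\langle u_t,a_t\rangle$, picks $a_{t+1}$, and then earns and observes $\langle u_t,a_{t+1}\rangle$. With $c_t:=u_{t-1}+u_t$, its alternating regret is
$$\operatorname{Alt-Reg}(T)=\max_{z\in\mathcal X}\mathbb E\sum_{t=1}^T\langle u_t,2z-a_t-a_{t+1}\rangle=\max_{z\in\mathcal X}\mathbb E\sum_{t=1}^{T+1}\langle c_t,z-a_t\rangle. \tag{1}$$

**Barriers.** Let $\psi$ be a $\nu$-self-concordant barrier on the relative interior of $\mathcal X$, with minimizer $x_\circ$. For $v\in E$, put $\|v\|_x^2=\nabla^2\psi(x)[v,v]$. For $g\in\mathbb R^d$, let $H_x^{-1}g\in E$ be defined by $\nabla^2\psi(x)[H_x^{-1}g,v]=\langle g,v\rangle$ for all $v\in E$. The dual norm is $\|g\|_{x,*}=\|H_x^{-1}g\|_x$.

We use three standard facts (Nesterov and Nemirovskii, 1994; Nesterov, 2004):

- **(B1)** If $v\in E$ and $\|v\|_x\le1$, then $x+v\in\mathcal X$.
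- **(B2)** $\psi(y)\ge\psi(x)+\langle\nabla\psi(x),y-x\rangle+r-\log(1+r)$, where $r=\|y-x\|_x$.
- **(B3)** $\psi((1-\varepsilon)z+\varepsilon x_\circ)-\psi(x_\circ)\le\nu\log(1/\varepsilon)$ for $z\in\mathcal X$ and $\varepsilon\in(0,1]$.

Identities involving estimators are understood as identities of linear functionals on $E$.

## 3 Samplers: Arms and General Action Sets

Our algorithms use the geometry of $\mathcal A$ through the following object.

**Definition 3.1 (Sampler).** Let $\nu,\Gamma\ge1$. A *$(\nu,\Gamma)$-sampler* consists of a $\nu$-self-concordant barrier and, for each $x$ in the relative interior of $\mathcal X$, a random pair $(s,g)\in\mathcal A\times\mathbb R^d$ such that
$$\mathbb Es=x,\qquad \mathbb Eg=0,\qquad \mathbb E[\langle u,s\rangle g]=u\ \text{ for all }u,\qquad \|g\|_{x,*}\le\Gamma .$$

We write $C_x(u,u')$ for the covariance of $\langle u,s\rangle$ and $\langle u',s\rangle$, and put $V_x(u)=C_x(u,u)$. In particular, $0\le V_x(u_t)\le1$.

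**Lemma 3.2.** *The $K$-armed problem has a $(K,1)$-sampler. Every compact action set in $\mathbb R^d$ has a $(d,C\sqrt d)$-sampler, where $C$ is an absolute constant.*

## 4 Logarithmic Alternating Regret

### 4.1 Utility Improvement and Analysis Template

We first explain how an improvement can be earned from one observation. Fix a *center* $x$ and draw two independent samples $s,s'$ at $x$. Play $s$ against $u_{t-1}$ and observe $y=\langle u_{t-1},s\rangle$. As the next action, *replay* $s$ with probability $(1+y)/2$, and otherwise play $s'$. The expected utility of this action against $c_t$ exceeds $\langle c_t,x\rangle$ by
$$\tfrac12C_x(u_{t-1},c_t)=\tfrac14\big(V_x(c_t)+V_x(u_{t-1})-V_x(u_t)\big). \tag{2}$$

This quantity can be negative. However, its last two terms telescope. The cumulative improvement plus the correction $\frac14V_x(u_t)$ is therefore nondecreasing, with increments $\frac14V_x(c_t)$. This is our counterpart of the corrected squared norm of Nguyen et al. (2026).

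**Obstacles to using the improvement.** Two difficulties remain.

First, the improvement pays only for $V_x(c_t)$, which may vanish while $V_x(u_t)$ is large. An example is $u_t=(-1)^tu$. The estimator must therefore cancel this oscillation, as well as any shift common to all actions. We achieve this by leaving an action for one step and then returning to it.

Second, the telescoping in (2) needs a fixed center. We therefore move the center rarely, and we make every move pay for the telescoping that it breaks.

### 4.2 A Learner That Profits from Moving

The following full-information routine outputs a center $x$ and a *tilt* $b$. The tilt follows the inputs received since the center last moved.

> **Algorithm 1** (step size $\eta$). Start with $G=S=0$ and $x=x_\circ$.
>
> *Output:* the center $x$ and the tilt $b=4\eta H_x^{-1}S$.
>
> *On input $h$:* set $S\leftarrow S+h$. If $\eta\|S\|_{x,*}\ge1/16$, *close the epoch*: set $G\leftarrow G+S$, $S\leftarrow0$, and $x\leftarrow\arg\min_y\{\psi(y)-\eta\langle G,y\rangle\}$.

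**Lemma 4.1.** *Let $(x_t,b_t)$ be the output just before input $h_t$, and suppose that $\eta\|h_t\|_{x_t,*}\le1/4$ for all $t$. Then $x_t+4b_t\in\mathcal X$. If $N$ epochs have been closed, then for every $z$ in the relative interior of $\mathcal X$,*
$$\sum_t\langle h_t,z-x_t-b_t\rangle\le\frac{\psi(z)-\psi(x_\circ)}{\eta}+2\eta\sum_t\|h_t\|_{x_t,*}^2-\frac{N}{256\eta}.$$

The last term is the budget for moving the center.

### 4.3 Combining Replay and Estimation

Independent random marks schedule the different kinds of steps, so that each step has the same chance of serving each purpose.

> **Algorithm 2.** Run Algorithm 1 with $\eta=2^{-14}\Gamma^{-2}$. Draw marks $m_0,m_1,\dots$ independently and uniformly from $\{\mathsf{fresh},\mathsf{replay},\mathsf{back},\mathsf{tilt}\}$. Draw $s_{-1},s_0$ independently at $x_{-1}=x_0=x_\circ$.
>
> To choose $a_t$, let $(x_t,b_t)$ be the output of Algorithm 1 after the inputs $\hat c_1,\dots,\hat c_{t-3}$. Draw $(s_t,g_t)$ at $x_t$.
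>
> 1. If $m_t=\mathsf{tilt}$, play a random element of $\mathcal A$ with mean $x_t+4b_t$.
> 2. If $m_t=\mathsf{back}$, play $s_{t-2}$.
> 3. If $(m_{t-1},m_t)=(\mathsf{fresh},\mathsf{replay})$, play $s_{t-1}$ with probability $(1+\langle u_{t-1},s_{t-1}\rangle)/2$, and otherwise play $s_t$.
> 4. In all other cases, play $s_t$.
>
> The estimate is
> $$\hat c_t=64\cdot\mathbf 1\{(m_{t-1},m_t,m_{t+1})=(\mathsf{fresh},\mathsf{fresh},\mathsf{back})\}\,\langle c_t,s_t-s_{t-1}\rangle\,g_t .$$

The algorithm uses only observed quantities. In case 3, the previous action was $s_{t-1}$. When the indicator in $\hat c_t$ is one, the actions $a_{t-1},a_t,a_{t+1}$ are $s_{t-1},s_t,s_{t-1}$. Both samples are then evaluated against both $u_{t-1}$ and $u_t$. For $t=1$, the values of $u_0=0$ are known.

We generate the pairs $(s_t,g_t)$ from independent seeds, one for each index. Let $\mathcal G_t$ be generated by the marks up to index $t-2$ and the seeds up to index $t-3$. By induction, $x_{t-2},x_{t-1},x_t,b_t$ are $\mathcal G_t$-measurable.

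Write $V_t=V_{x_t}$. Let $J_t=0$ if $x_{t-2}=x_{t-1}=x_t$, and let $J_t=1$ otherwise. We first bound the improvement.

**Lemma 4.2.** *For every $t\ge1$,*
$$\mathbb E[\langle c_t,a_t\rangle\mid\mathcal G_t]\ge\langle c_t,x_t+b_t\rangle+\tfrac1{64}\big(V_t(c_t)+V_t(u_{t-1})-V_t(u_t)\big)-5J_t .$$

We next bound the variance of the estimate by the same quantity $V_t(c_t)$.

**Lemma 4.3.** *For every $t\ge1$, we have $\mathbb E[\hat c_t\mid\mathcal G_t]=c_t$, $\|\hat c_t\|_{x_t,*}\le256\Gamma$, and*
$$\mathbb E\big[\|\hat c_t\|_{x_t,*}^2\mid\mathcal G_t\big]\le128\Gamma^2V_t(c_t)+1024\Gamma^2J_t .$$

With our constant step size, the two contributions cancel.

**Theorem 4.4.** *Given a $(\nu,\Gamma)$-sampler, Algorithm 2 satisfies, for every $T\ge1$,*
$$\operatorname{Alt-Reg}(T)\le2^{15}\,\nu\Gamma^2\log\Big(e+\frac{T}{\nu\Gamma^2}\Big).$$
*This is $O(K\log(e+T/K))$ for $K$ arms and $O(d^2\log(e+T/d^2))$ on every compact action set in $\mathbb R^d$.*

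Applying the theorem to the sequence $v_1,0,v_2,0,\dots$ gives a statement about ordinary regret.

**Corollary 4.5.** *Under the standard protocol, regret $O(\nu\Gamma^2\log(e+T))$ is achievable on all utility sequences of the form $v_1,v_1,v_2,v_2,\dots$.*

## 5 Optimality of the Logarithmic Rates

For $K$ arms, the logarithm is the cost of checking each inferior arm once on every time scale.

**Proposition 5.1.** *Let $K\ge2$ and $T\ge64K$. The worst-case alternating regret of every $K$-armed bandit learner is at least $\frac1{67}K\log(T/K)$.*

For linear bandits, the second factor of $d$ comes from estimation noise. Noise also creates opportunities for improvement, so the construction must limit what the learner can gain from it. We do so by adding a common random shift to all utilities and by making the noise small near the best action.

**Proposition 5.2.** *There are absolute constants $c,T_0>0$ with the following property. Let $d\ge3$ and $T\ge\max\{d^4,T_0\}$. On the action set $\{(1,w,\|w\|_2^2):w\in\mathbb R^{d-2},\ \|w\|_2\le1\}$, the worst-case alternating regret of every bandit learner is at least $c\,d^2\log T$.*

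**Remark 5.3.** Some restriction on the adversary is necessary. If $u_t$ may depend on the realized arm $a_t$, take $u_t=-a_t$. The learner earns at most $-T$, while the best arm earns at least $-2T/K$. Alternating regret is then linear for $K\ge3$, whatever the feedback.

## 6 Path-Length Bounds without Alternation

We now turn to the standard protocol and define
$$Q=\sum_{t=1}^T\max_{a\in\mathcal A}\langle u_t-u_{t-1},a\rangle^2 .$$
Here a replayed action faces only $u_t$. Its improvement is proportional to
$$C_x(u_{t-1},u_t)\ge\tfrac12\big(V_x(u_t)-V_x(u_t-u_{t-1})\big). \tag{3}$$
It therefore pays for $V_x(u_t)$, up to an error that is second order in the change of the utilities. A replay also measures this change, which lets us tune the step size.

> **Algorithm 3.** Let $\Lambda=\nu\Gamma^2\log T$. Phase $j=1,2,\dots$ uses $\alpha=2^{-j}$, a new copy of Algorithm 1 with $\eta=2^{-13}\alpha\Gamma^{-2}$, and a counter that starts at zero. Draw marks $m_0,m_1,\dots$ independently and uniformly from $\{\mathsf{fresh},\mathsf{replay},\mathsf{probe},\mathsf{tilt}\}$. Draw $s_0$ at $x_0=x_\circ$, and set $y_0=0$.
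>
> In round $t$, let $(\alpha_t,\eta_t,x_t,b_t)$ be the values in force after rounds $1,\dots,t-2$ have been processed. Draw $(s_t,g_t)$ at $x_t$.
>
> 1. If $m_t=\mathsf{tilt}$, play a random element of $\mathcal A$ with mean $x_t+4b_t$.
> 2. If $(m_{t-1},m_t)=(\mathsf{fresh},\mathsf{replay})$, toss a coin that shows heads with probability $(1+\alpha_ty_{t-1})/2$. Play $s_{t-1}$ on heads and $s_t$ on tails.
> 3. In all other cases, play $s_t$.
>
> Observe $y_t=\langle u_t,a_t\rangle$ and set
> $$\hat u_t=16\cdot\mathbf 1\{(m_{t-1},m_t)=(\mathsf{fresh},\mathsf{probe})\}\,(y_t-y_{t-1})\,g_t .$$
> Set $q_t=(y_t-y_{t-1})^2$ if a coin showed heads in this round, and $q_t=0$ otherwise.
>
> To *process* round $t$, give $\hat u_t$ to Algorithm 1 and add $q_t$ to the counter. If the counter is at least $4^j\Lambda$, start phase $j+1$.

**Theorem 6.1.** *Given a $(\nu,\Gamma)$-sampler and $T\ge3$, Algorithm 3 satisfies*
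$$\operatorname{Reg}(T)\le2^{16}\Big(\Gamma\sqrt{\nu Q\log T}+\nu\Gamma^2\log T\Big).$$
*On every compact action set in $\mathbb R^d$, this is $O(d\sqrt{Q\log T}+d^2\log T)$.*

**Remark 6.2.** Dani et al. (2007) give an action set on which the regret over $T'\ge d^2$ rounds is $\Omega(d\sqrt{T'})$. Appending zero utilities to their instance gives $Q\le4T'+1$. The leading term of Theorem 6.1 is therefore optimal up to a factor of $\sqrt{\log T}$.

## 7 Conclusions

We determined the minimax alternating regret of $K$-armed and linear bandits against oblivious adversaries. It is logarithmic in the horizon because a corrected utility improvement pays for the variance of estimation. The same improvement yields second-order path-length bounds on all compact action sets.

We did not optimize the constants or the running time of the general sampler. We leave open the alternating regret against adversaries that may react to $a_1,\dots,a_{t-1}$, but not to $a_t$, when choosing $u_t$.

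## 8 AI Disclosure

This paper, including its proofs, was written by an AI model. The proofs have not been machine-checked.

## References

- J. Abernethy, E. Hazan, and A. Rakhlin. Competing in the dark: An efficient algorithm for bandit linear optimization. *COLT*, 2008.
- A. Agarwal, O. Dekel, and L. Xiao. Optimal algorithms for online convex optimization with multi-point bandit feedback. *COLT*, 2010.
- J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. *COLT*, 2009.
- P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 2002.
- A. Bhaskara, S. Gollapudi, S. Im, K. Kollias, and K. Munagala. Online learning and bandits with queried hints. *ITCS*, 2023.
- C. Borell. Convex measures on locally convex spaces. *Arkiv för Matematik*, 1974.
- S. Bubeck and R. Eldan. The entropic barrier: A simple and optimal universal self-concordant barrier. *COLT*, 2015.
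- S. Bubeck, Y. Li, H. Luo, and C.-Y. Wei. Improved path-length regret bounds for bandits. *COLT*, 2019.
- V. Cevher, A. Cutkosky, A. Kavis, G. Piliouras, S. Skoulakis, and L. Viano. Alternation makes the adversary weaker in two-player games. *NeurIPS*, 2023.
- S. Chewi. The entropic barrier is $n$-self-concordant. *Geometric Aspects of Functional Analysis*, 2023.
- C.-K. Chiang, C.-J. Lee, and C.-J. Lu. Beating bandits in gradually evolving worlds. *COLT*, 2013.
- C.-K. Chiang, T. Yang, C.-J. Lee, M. Mahdavi, C.-J. Lu, R. Jin, and S. Zhu. Online optimization with gradual variations. *COLT*, 2012.
- V. Dani, T. Hayes, and S. Kakade. The price of bandit information for online optimization. *NeurIPS*, 2007.
- S. Hait, P. Li, H. Luo, and M. Zhang. Alternating regret for online convex optimization. arXiv:2502.12529, 2025.
- S. Ito, S. Hirahara, T. Soma, and Y. Yoshida. Tight first- and second-order regret bounds for adversarial linear bandits. *NeurIPS*, 2020.
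- Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
- Y. Nesterov and A. Nemirovskii. *Interior-Point Polynomial Algorithms in Convex Programming*. SIAM, 1994.
- A. D. Nguyen, I. Anagnostides, B. H. Zhang, and T. Sandholm. On the convergence of alternating regret matching algorithms. arXiv:2611.02521, 2026.
- V. Syrgkanis, A. Agarwal, H. Luo, and R. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- Y. Tao and W. Zheng. Optimal alternating regret for online learning and games. arXiv:2608.24731, 2026.
- C.-Y. Wei and H. Luo. More adaptive algorithms for adversarial bandits. *COLT*, 2018.
- A. Wibisono, M. Tao, and G. Piliouras. Alternating mirror descent for constrained min-max games. *NeurIPS*, 2022.
- H. Yu, Y.-H. Yan, and P. Zhao. Preprint on bandit convex optimization with gradient variations, 2026 (cited from memory).
- M. Zhang. Minimax alternating regret for the experts problem and online convex optimization. arXiv:2608.25182, 2026a.
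- M. Zhang. Preprint on second-order path-length guarantees for multi-armed bandits, 2026b (cited from memory).

## A Omitted Proofs

### A.1 Proofs from Section 3

**Proof of Lemma 3.2.**

*Arms.* Take $\psi(x)=-\sum_k\log x_k$, which has $\nu=K$. With probability $x_k$, let $(s,g)=(e_k,e_k/x_k)$. Then $\mathbb Es=x$ and $\mathbb E[\langle u,s\rangle g]=u$. The vector $\mathbb Eg=(1,\dots,1)$ vanishes on $E$. Finally, $\langle g,v\rangle=v_k/x_k\le\|v\|_x$ for $v\in E$, so $\Gamma=1$.

*General sets.* Identify the affine hull of $\mathcal X$ with $\mathbb R^n$, where $n\le d$. Let $\psi$ be the convex conjugate of $\theta\mapsto\log\int_{\mathcal X}e^{\langle\theta,y\rangle}dy$. This is an $n$-self-concordant barrier (Bubeck and Eldan, 2015; Chewi, 2023). Every interior point $x$ is the mean of a log-concave random vector $Y$ with density proportional to $e^{\langle\theta,y\rangle}$ on $\mathcal X$. Its covariance $\Sigma$ satisfies $\nabla^2\psi(x)=\Sigma^{-1}$.

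Put $\xi=\Sigma^{-1/2}(Y-x)$. By Borell's lemma (Borell, 1974), there is an absolute constant $C_4$ such that $\mathbb E\langle v,\xi\rangle^4\le C_4$ for all unit vectors $v$. Let $r=2\sqrt{C_4n}$. Markov's inequality gives $\Pr(\|\xi\|_2>r)\le1/(4C_4)$. By Cauchy–Schwarz,
$$\mathbb E\big[\langle v,\xi\rangle^2\mathbf 1\{\|\xi\|_2>r\}\big]\le\tfrac12 .$$
Let $\bar\xi=\xi\,\mathbf 1\{\|\xi\|_2\le r\}$. It follows that $M:=\mathbb E[\bar\xi\xi^\top]\succeq\frac12I$. Define
$$g=\Sigma^{-1/2}M^{-1}(\bar\xi-\mathbb E\bar\xi).$$
Then $\mathbb Eg=0$ and $\mathbb E[g(Y-x)^\top]=I$. Moreover,
$$\|g\|_{x,*}=\|M^{-1}(\bar\xi-\mathbb E\bar\xi)\|_2\le4r .$$
Given $Y$, let $s$ be a random element of $\mathcal A$ with mean $Y$, obtained from a measurable Carathéodory decomposition. Then $\mathbb Es=x$ and $\mathbb E[\langle u,s\rangle g]=\mathbb E[\langle u,Y-x\rangle g]=u$. ∎

### A.2 Proofs from Section 4

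**Proof of Lemma 4.1.** Whenever an output is produced, $\eta\|S\|_{x,*}<1/16$. Hence $\|4b_t\|_{x_t}<1$, and (B1) gives $x_t+4b_t\in\mathcal X$.

Number the epochs $k=1,\dots,N+1$, where the last one is open and possibly empty. Let $x^k$ be the center of epoch $k$ and $S_k$ the sum of its inputs. Put $\lambda_k=\eta\|S_k\|_{x^k,*}$. Then $\lambda_k\le1/16+1/4<1/2$, and $\lambda_k\ge1/16$ for $k\le N$.

Let $F_k(y)=\psi(y)-\eta\sum_{i<k}\langle S_i,y\rangle$, which is minimized at $x^k$. With $r=\|y-x^k\|_{x^k}$, fact (B2) gives
$$F_{k+1}(y)\ge F_k(x^k)-\eta\langle S_k,x^k\rangle+r-\log(1+r)-\lambda_kr .$$
The minimum of the last three terms over $r\ge0$ is $\lambda_k+\log(1-\lambda_k)\ge-\lambda_k^2$. Therefore
$$\min F_{k+1}\ge\min F_k-\eta\langle S_k,x^k\rangle-\lambda_k^2 .$$
Summing over $k$ and using $\min F_{N+2}\le F_{N+2}(z)$, we obtain
$$\sum_t\langle h_t,z-x_t\rangle\le\frac{\psi(z)-\psi(x_\circ)}\eta+\frac1\eta\sum_k\lambda_k^2. \tag{4}$$

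The norm is fixed within an epoch. Expanding the square of $S_k$ gives
$$\sum_{t\text{ in epoch }k}\langle h_t,b_t\rangle=\frac{2\lambda_k^2}{\eta}-2\eta\sum_{t\text{ in epoch }k}\|h_t\|_{x^k,*}^2 .$$
Subtract these identities from (4) and use $\sum_k\lambda_k^2\ge N/256$. ∎

**Proof of Lemma 4.2.** Condition on $\mathcal G_t$. The marks $m_{t-1},m_t,m_{t+1}$ and the samples with indices $t-2,t-1,t$ are then independent. The marks are uniform, and the samples are drawn at the known centers $x_{t-2},x_{t-1},x_t$.

Suppose that $J_t=0$, and write $x$ for the common center. Case 1 has probability $1/4$, and its action has mean $x+4b_t$. In cases 2 and 4, the action has mean $x$. Case 3 has probability $1/16$, and its expected utility against $c_t$ is
$$\langle c_t,x\rangle+\mathbb E\Big[\frac{1+\langle u_{t-1},s_{t-1}\rangle}{2}\,\langle c_t,s_{t-1}-x\rangle\Big]=\langle c_t,x\rangle+\tfrac12C_x(u_{t-1},c_t).$$
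Consequently,
$$\mathbb E[\langle c_t,a_t\rangle\mid\mathcal G_t]=\langle c_t,x+b_t\rangle+\tfrac1{32}C_x(u_{t-1},c_t).$$
Expanding $V_x(u_t)=V_x(c_t-u_{t-1})$ proves (2), and the claim follows with equality.

If $J_t=1$, use $|\langle c_t,a_t\rangle|\le2$, $|\langle c_t,x_t+b_t\rangle|\le2$, and $|C_{x_t}(u_{t-1},c_t)|\le2$. The error is at most $4+1/16\le5$. ∎

**Proof of Lemma 4.3.** Given $\mathcal G_t$, the indicator in $\hat c_t$ has mean $1/64$. It is independent of $s_{t-1}$ and $(s_t,g_t)$, which are also independent of each other. Since $\mathbb Eg_t=0$ and $\mathbb E[\langle c_t,s_t\rangle g_t]=c_t$, the estimate is unbiased.

We always have $|\langle c_t,s_t-s_{t-1}\rangle|\le4$, which gives the uniform bound. Finally,
$$\mathbb E\big[\|\hat c_t\|_{x_t,*}^2\mid\mathcal G_t\big]\le64\Gamma^2\,\mathbb E\big[\langle c_t,s_t-s_{t-1}\rangle^2\mid\mathcal G_t\big].$$
The last expectation equals $2V_t(c_t)$ if $J_t=0$, and it is at most $16$ in any case. ∎

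**Proof of Theorem 4.4.** For the analysis, continue the algorithm beyond round $T$ on zero utilities. Unless indicated otherwise, sums run over $1\le t\le T+1$. By induction, the centers stay in a compact subset of the relative interior of $\mathcal X$, so all expectations below are finite.

*The delay has no effect.* Two occurrences of the pattern $(\mathsf{fresh},\mathsf{fresh},\mathsf{back})$ cannot overlap. Thus $\hat c_t\ne0$ implies $\hat c_{t-1}=\hat c_{t-2}=0$. Zero inputs leave Algorithm 1 unchanged. Whenever $\hat c_t\ne0$, the pair $(x_t,b_t)$ is therefore its output just before input $\hat c_t$. Also, $\eta\|\hat c_t\|_{x_t,*}\le2^{-6}$.

It follows that Lemma 4.1 applies to every realization. Let $N$ be the number of epochs closed by $\hat c_1,\dots,\hat c_{T+1}$. The center changes at most $N$ times, so $\sum_tJ_t\le2N$.

*Estimation.* Fix $z$ in the relative interior of $\mathcal X$, and put $D=\psi(z)-\psi(x_\circ)$. The vector $z-x_t-b_t\in E$ is $\mathcal G_t$-measurable. Lemmas 4.1 and 4.3, with $\eta=2^{-14}\Gamma^{-2}$, give
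$$\mathbb E\sum_t\langle c_t,z-x_t-b_t\rangle\le\frac D\eta+\mathbb E\Big[\frac1{64}\sum_tV_t(c_t)+\frac N4-64\Gamma^2N\Big]. \tag{5}$$

*Improvement.* Since $u_0=u_{T+1}=0$,
$$\sum_t\big(V_t(u_t)-V_t(u_{t-1})\big)=\sum_{t=1}^T\big(V_t(u_t)-V_{t+1}(u_t)\big)\le N .$$
Indeed, each term on the right is at most one, and it vanishes unless the center changes. Lemma 4.2 now gives
$$\mathbb E\sum_t\langle c_t,x_t+b_t-a_t\rangle\le\mathbb E\Big[-\frac1{64}\sum_tV_t(c_t)+\frac N{64}+10N\Big]. \tag{6}$$

*Conclusion.* Add (5) and (6). The variance terms cancel, and the coefficient of $N$ is negative. Hence
$$\mathbb E\sum_t\langle c_t,z-a_t\rangle\le D/\eta .$$
For an arbitrary $z\in\mathcal X$, apply this bound to $(1-\varepsilon)z+\varepsilon x_\circ$. The change of comparator costs at most $4\varepsilon T$. By (1) and (B3),
$$\operatorname{Alt-Reg}(T)\le2^{14}\nu\Gamma^2\log(1/\varepsilon)+4\varepsilon T .$$
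Take $\varepsilon=\min\{1,\nu\Gamma^2/T\}$. The two special cases follow from Lemma 3.2. ∎

### A.3 Proofs from Section 5

In both proofs, $\mathcal R$ denotes the learner's worst-case alternating regret at horizon $T$. The zero sequence shows that $\mathcal R\ge0$.

**Proof of Proposition 5.1.** Let $n_0=\lfloor\sqrt{KT}\rfloor$. If $\mathcal R>2n_0$, then $\mathcal R\ge\sqrt{KT}\ge K\log(T/K)$, and we are done. Assume that $\mathcal R\le2n_0$.

In the *base sequence*, arm 1 always has utility $1/2$, and all other arms have utility zero. Fix an arm $k\ne1$ and an integer $n\ge n_0$ with $8n\le T$. Modify the base sequence by giving arm $k$ utility one in the rounds of $(n,8n]$, and by setting all later utilities to zero.

Let $p$ be the probability that arm $k$ is never played against a utility vector with index in $(n,8n]$. The two sequences give the same feedback until such a play occurs or the window ends. Hence $p$ is the same for both.

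On the modified sequence, arm $k$ earns $14n$. The learner earns at most $8n$ if no such play occurs, and at most $15n$ in any case. Therefore
$$2n\ge\mathcal R\ge7np-n ,$$
which gives $p<1/2$.

On the base sequence, every play of an arm $k\ne1$ adds $1/2$ to the regret against arm 1. Each pair of an arm and a window thus adds at least $1/4$ in expectation. The windows with $n=n_0,8n_0,64n_0,\dots$ are disjoint, and their number is
$$\lfloor\log_8(T/n_0)\rfloor\ge\big\lfloor\tfrac12\log_8(T/K)\big\rfloor\ge\tfrac14\log_8(T/K).$$
We conclude that $\mathcal R\ge\frac{K-1}{16}\log_8(T/K)\ge\frac1{67}K\log(T/K)$. ∎

**Proof of Proposition 5.2.** All norms in this proof are Euclidean. We identify an action with its vector $w$ and write $w_t$ for the learner's actions. We extend the learner arbitrarily to feedback outside $[-1,1]$.

*Construction.* Put $n=d-2$ and
$$L=2n+20\log T,\qquad\kappa=\frac1{8L},\qquad\sigma^2=\frac L5,\qquad t_0=nL\sigma^2 .$$
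Note that $\kappa\sigma^2=1/40$. Draw the following independently:

- a vector $v\sim\mathcal N(0,I_n/L)$;
- vectors $\xi_t,\zeta_t\sim\mathcal N(0,I_n)$ for each $t$;
- scalars $M_t$ with density $p(m)=2\cos^2(\pi m)$ on $[-\frac12,\frac12]$.

Extended by zero, the density $p$ is continuously differentiable, and $\int p'^2/p=4\pi^2$. Define *hints* $h_t=v+\sigma\sqrt n\,\zeta_t$, and let $\mu_t=\mathbb E[v\mid h_1,\dots,h_t]$. The utility in round $t$ is
$$u_t(w)=M_t+\kappa\langle v+\sigma\xi_t,\,w-\mu_t\rangle-\tfrac\kappa2\|w\|^2 .$$
It is linear in $(1,w,\|w\|^2)$, and it does not depend on the learner. Direct expansion gives
$$u_t(v)-u_t(w)=\tfrac\kappa2\|w-v\|^2-\kappa\sigma\langle\xi_t,w-v\rangle. \tag{7}$$

*Estimation error.* Let $e_t=\mathbb E\|w_t-v\|^2$. Before round $t$, reveal the following to the learner:

- all shifts $M_r$ and the hints $h_1,\dots,h_t$;
- for each $r<t$, the inner products of $v+\sigma\xi_r$ with $w_r-\mu_r$ and $w_{r+1}-\mu_r$.

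Together with the learner's own randomness, this information determines $w_t$.

Orthonormalize the two directions of each round. Each round then gives at most two measurements of $v$ along unit vectors, with independent $\mathcal N(0,\sigma^2)$ noise. Each direction is determined by earlier observations. The posterior of $v$ is therefore Gaussian, and its precision matrix $P$ has trace at most $(t_0+3t)/\sigma^2$. Since $\operatorname{tr}P^{-1}\ge n^2/\operatorname{tr}P$,
$$e_t\ge\frac{n^2\sigma^2}{t_0+3t}. \tag{8}$$
The hints alone give $\mathbb E\|v-\mu_t\|^2=n^2\sigma^2/(t_0+t)\le3e_t$. By the triangle inequality, $\mathbb E\|w_t-\mu_t\|^2\le9e_t$.

*Gain from the update.* The noise $\xi_t$ is independent of $(w_t,v)$, so $\mathbb E\langle\xi_t,w_t-v\rangle=0$.

For $w_{t+1}$, condition on $v$, the hints, the learner's randomness, and $(M_r,\xi_r)_{r<t}$. Then $w_{t+1}$ is a function of $y=M_t+\rho Z$. Here $\rho=\kappa\sigma\|w_t-\mu_t\|$, and $Z$ is the standard Gaussian component of $\xi_t$ along $w_t-\mu_t$. If $\rho=0$, choose this direction arbitrarily. The other components of $\xi_t$ are independent of $y$.

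Gaussian integration by parts gives
$$\mathbb E[Z\mid y]=-\rho\,\mathbb E\big[p'(M_t)/p(M_t)\mid y\big].$$
By Jensen's inequality, the second moment of $\mathbb E[\xi_t\mid y]$ is at most $4\pi^2\rho^2$. We now remove the conditioning and apply Cauchy–Schwarz:
$$\kappa\sigma\,\mathbb E\langle\xi_t,w_{t+1}-v\rangle\le2\pi\kappa^2\sigma^2\sqrt{9e_t}\sqrt{e_{t+1}}\le\frac{3\pi\kappa}{40}(e_t+e_{t+1})\le\frac\kappa4(e_t+e_{t+1}).$$

Let $W=\sum_{t=1}^T\big(2u_t(v)-u_t(w_t)-u_t(w_{t+1})\big)$. Combining the last bound with (7) and (8), we obtain
$$\mathbb EW\ge\frac\kappa4\sum_{t=1}^Te_t\ge\frac{n^2}{480}\log\frac{t_0+3T+3}{t_0+3}. \tag{9}$$

*Boundedness.* A Chernoff bound gives $\Pr(\|\xi_t\|^2>L)\le2^{n/2}e^{-L/4}\le T^{-5}$. The same bound holds for the events $\|v\|>1$ and $\|\mu_t\|>1$, because these vectors are centered isotropic Gaussians with coordinate variance at most $1/L$.

Let $\mathcal B$ be the union of all these events, so that $\Pr(\mathcal B)\le3T^{-4}$. Outside $\mathcal B$, the vector $v$ is a feasible action, and every feasible $w$ satisfies
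$$|u_t(w)|\le\tfrac12+\tfrac52\kappa+2\kappa\sigma\sqrt L<1 .$$
The event $\mathcal B$ depends only on the adversary's randomness. Hence $\mathbb E[W\mathbf 1_{\mathcal B^c}]\le\mathcal R$.

Since $\mathbb E\|v\|^4\le1$, each of the $2T$ terms of the form (7) has $L^2$ norm at most $2\kappa+2\kappa\sigma\sqrt n\le1/2$. Thus $\mathbb EW^2\le T^2$ and $\mathbb E[|W|\mathbf 1_{\mathcal B}]\le2/T$. It follows that $\mathcal R\ge\mathbb EW-2/T$.

Finally, $T\ge d^4$ implies $t_0=nL^2/5=O(T^{3/4})$. The logarithm in (9) is then at least $\frac14\log T-O(1)$, with an absolute implied constant. Since $n\ge d/3$, the claim follows. ∎

### A.4 Proofs from Section 6

**Proof of Theorem 6.1.** In this proof, let $\mathcal G_t$ be generated by the randomness of rounds up to $t-2$. The quantities $\alpha_t,\eta_t,x_{t-1},x_t,b_t$ are $\mathcal G_t$-measurable. Put $J_t=\mathbf 1\{x_t\ne x_{t-1}\}$ and
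$$\delta_t=\mathbb E\big[\langle u_t-u_{t-1},s_{t-1}\rangle^2\mid\mathcal G_t\big].$$

If $m_{t-1}=\mathsf{fresh}$, then $y_{t-1}=\langle u_{t-1},s_{t-1}\rangle$. As in Lemma 4.3, we get $\mathbb E[\hat u_t\mid\mathcal G_t]=u_t$ and $\|\hat u_t\|_{x_t,*}\le32\Gamma$.

A coin is tossed with probability $1/16$, and it shows heads with probability at least $1/4$. Therefore
$$\mathbb E[q_t\mid\mathcal G_t]\ge\frac{\delta_t}{64},\qquad q_t\le4,\qquad\sum_tq_t\le Q. \tag{10}$$

*One round.* We claim that
$$\mathbb E\big[\langle u_t,x_t+b_t-a_t\rangle+2\eta_t\|\hat u_t\|_{x_t,*}^2\mid\mathcal G_t\big]\le2\alpha_t\,\mathbb E[q_t\mid\mathcal G_t]+3J_t. \tag{11}$$
If $J_t=1$, the left side is at most $2+\alpha_t/64\le3$.

Suppose that $J_t=0$, and write $x=x_t$. The calculation in the proof of Lemma 4.2 gives
$$\mathbb E[\langle u_t,x+b_t-a_t\rangle\mid\mathcal G_t]=-\frac{\alpha_t}{32}C_x(u_{t-1},u_t)\le\frac{\alpha_t}{64}\big(\delta_t-V_x(u_t)\big).$$
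Here we used (3), which follows by expanding $V_x(u_t-u_{t-1})$, together with $V_x(u_t-u_{t-1})\le\delta_t$.

When the indicator in $\hat u_t$ is one, we have
$$y_t-y_{t-1}=\langle u_t,s_t-s_{t-1}\rangle+\langle u_t-u_{t-1},s_{t-1}\rangle .$$
Hence
$$2\eta_t\,\mathbb E\big[\|\hat u_t\|_{x,*}^2\mid\mathcal G_t\big]\le32\eta_t\Gamma^2\big(4V_x(u_t)+2\delta_t\big)=\frac{\alpha_t}{64}V_x(u_t)+\frac{\alpha_t}{128}\delta_t .$$
The two bounds sum to at most $\alpha_t\delta_t/32$. By (10), this proves (11).

*Summing over phases.* Call round $t$ *informative* if $m_{t-1}=\mathsf{fresh}$ and $m_t\in\{\mathsf{probe},\mathsf{replay}\}$. Processing any other round changes nothing. Two informative rounds cannot be consecutive. Each informative round therefore uses the state obtained after processing all earlier ones. Since $\eta_t\|\hat u_t\|_{x_t,*}\le1/4$, Lemma 4.1 applies separately to each phase.

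Let $M$ be the phase in force after all $T$ rounds have been processed. Let $N_j$ be the number of epochs closed in phase $j$. Then $\sum_tJ_t\le M+\sum_jN_j$. In phase $j$, each closed epoch contributes $-1/(256\eta)=-32\Gamma^22^j\le-3$ in Lemma 4.1. This cancels its contribution to $3\sum_tJ_t$.

Replace the comparator $z$ by $(1-1/T)z+x_\circ/T$, at a cost of at most $2$. By (B3), the first term of Lemma 4.1 in phase $j$ is at most $2^{13+j}\Lambda$. The counter of that phase never exceeds $4^j\Lambda+4$, so the sum of $2\alpha_tq_t$ over the phase is at most $2^{j+1}\Lambda+4$.

Combining Lemma 4.1 with (11), and using $\Lambda\ge1$, we obtain
$$\operatorname{Reg}(T)\le2+\mathbb E\sum_{j=1}^M\big((2^{13}+2)2^j\Lambda+7\big)\le2+(2^{13}+6)\,\Lambda\,\mathbb E\,2^{M+1}.$$

If $M\ge2$, then phase $M-1$ was completed, and (10) gives $4^{M-1}\Lambda\le Q$. In all cases, $2^M\le2+2\sqrt{Q/\Lambda}$. Therefore
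$$\operatorname{Reg}(T)\le2^{16}\big(\Lambda+\sqrt{\Lambda Q}\big).$$
The bound for general action sets follows from Lemma 3.2. ∎
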